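\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{mlemma}{Main Lemma}
\newtheorem*{mthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mbar}{\overline{\mathcal M}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\logCH}{logCH}
\DeclareMathOperator{\logR}{logR}
\DeclareMathOperator{\logDR}{logDR}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}

\title{Toric log Gromov--Witten classes span the log tautological ring}
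\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every piecewise linear function on the tropical moduli space of curves, in any genus, is a log Gromov--Witten class of a toric variety. It follows that toric log Gromov--Witten classes span the log tautological ring, and that no finite dimensional refinement of these classes satisfies a product formula.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

For smooth projective varieties, the Gromov--Witten (GW) classes of $V\times W$ on $\mbar_{g,n}$ are the products of those of $V$ and $W$ \cite{KM,B}. Lee and Qu \cite{LQ} extended this to log GW theory when one factor has trivial log structure. Without that assumption the formula fails \cite{HPS,R}. Herr \cite{He} and Ranganathan \cite{R} restored it by intersecting on a log blowup of $\mbar_{g,n}$, which depends on the targets and on the discrete data. For recent developments see \cite{ACH,HHS,J}.

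The product formula therefore takes place in
\[
 \logCH^*(\mbar_{g,n})=\varinjlim \mathrm{CH}^*(\tM),
\]
where $\tM$ runs over the smooth log blowups. This is a very large ring, and one would like to know how much of it GW theory uses. There is an upper bound for toric targets. Let
\[
 \logR_{g,n}\subset\logCH^*(\mbar_{g,n})
\]
be the span of the pushforwards, along maps forgetting markings, of products of a tautological class and a piecewise polynomial class. We call it the \emph{log tautological ring}. It is the closure under forgetful maps of the ring used in \cite{HS,MoR}; variants are discussed in \cite{PRSS}. Ranganathan and Urundolil Kumaran \cite{RU} expressed the log GW classes of toric varieties through log double ramification cycles. By \cite{HS,MoR,HMPPS}, these classes therefore lie in $\logR_{g,n}$.

We prove that this bound is attained. A \emph{toric GW class} on $\mbar_{g,n}$ will mean a class
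\begin{equation}\label{e:class}
 \pi_*\bigl(\Psi\cdot\Omega^W_{g,I,c}(\gamma)\bigr).
\end{equation}
Here $W$ is a smooth projective toric variety with its full boundary, $I\supset\{1,\dots,n\}$ is a set of markings with contact orders $c$, and $\Omega^W_{g,I,c}(\gamma)$ is the log GW class with ordinary insertions $\gamma\in \mathrm{CH}^*(W)^{\otimes I}$. The class $\Psi$ is a monomial in $\psi$ classes pulled back along forgetful maps, and $\pi$ forgets the markings other than $1,\dots,n$.

\begin{mthm}
Let $2g-2+n>0$.
\begin{enumerate}[(1)]
\item The class of every piecewise linear function on the tropical moduli space of $n$-pointed genus $g$ curves is a toric GW class. The data $I$, $c$, $\Psi$ and $\dim W$ can be chosen to depend only on $g$ and $n$.
\item The toric GW classes span $\logR_{g,n}$.
\end{enumerate}
\end{mthm}

These are Theorems~\ref{t:PL} and~\ref{t:span}. As an application, Corollary~\ref{c:universal} shows that any refinement of log GW invariants which satisfies a product formula remembers all of $\logR_{g,n}$ modulo numerical equivalence. When $\dim\mbar_{g,n}\ge2$, such a refinement is infinite dimensional. In this sense the correction of Herr and Ranganathan cannot be made smaller.

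In genus zero, (1) holds because cross ratios are values of rational functions, and tropical cross ratios determine a metric tree. In higher genus, a rational function with prescribed zeros and poles exists only in codimension $g$, and its tropicalization may contract whole cycles. We deal with the first problem by Jacobi inversion, adding $g$ free points and forgetting them again. Tropically the free points go to the \emph{break divisor} of \cite{MZ,ABKS}. For the second problem we use torsion points to put markings on the cycles. This produces a sum over the sheets of a finite cover, many of which lose information. The main step is to find one sheet on which the values of the functions determine the tropical curve. The sum can then be inverted.

Jacobi inversion was applied to double ramification cycles in \cite{BSSZ}. Baker and Rabinoff \cite{BR} used break divisors to tropicalize a single curve faithfully, and their relation to degenerating Jacobians is studied in \cite{CPS}. We use these ideas over the whole moduli space.

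Our results concern toric targets. We were not able to decide whether the classes of all other targets are log tautological in cohomology; see Section~\ref{s:remarks}.

\section{Preliminaries}

We work over $\mathbb C$, with rational coefficients. The genus $g$ is fixed. We write $\mbar_I$ for the stack of stable curves marked by a finite set $I$, and $[n]=\{1,\dots,n\}$.

\subsection{Log Chow rings}

\subsubsection{Piecewise linear functions}
Let $\Sigma_I$ be the tropical moduli space of $\mbar_I$. We regard a point of $\Sigma_I$ as a compact metric graph $\Gamma$ with vertex weights $g_v$ and marked vertices $x_i$, $i\in I$, not necessarily distinct. The valence $\val(v)$ counts half-edges and markings.

After barycentric subdivisions, $\Sigma_I$ is a finite simplicial cone complex. A \emph{polyhedral set} is a finite union of closed rational cones. A function or map is \emph{piecewise linear} (PL) if it is rational linear on each closed cone of a rational subdivision. A PL function on a polyhedral subset extends to the ambient complex: choose a compatible triangulation and assign the value zero to the remaining rays.

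A PL function $F$ on $\Sigma_I$ defines the divisor $\sum_\rho F(\rho)D_\rho$ on any smooth log blowup on whose cones it is linear. Here $\rho$ runs over the primitive generators of the rays. We denote its class by $F$ as well. On a sufficiently fine simplicial subdivision, the piecewise polynomials form the Stanley--Reisner ring. Hence they are generated by PL functions.

\subsubsection{Forgetful maps}
Let $\pi\colon\mbar_{I'}\to\mbar_I$ be a forgetful map and let $\xi\in\logCH^*(\mbar_{I'})$. By \cite[Section 4]{AK} there are a smooth log blowup $\tM$ of $\mbar_I$ and a log modification $Y$ of $\mbar_{I'}$, carrying $\xi$ as an operational class, such that $Y\to\tM$ is equidimensional, hence flat. One defines $\pi_*\xi$ as the pushforward of $\xi\cap[Y]$. By flat base change, on every sufficiently fine $\tM$ it is the ordinary pushforward from any model which carries $\xi$ and maps to $\tM$.

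This operation is functorial and satisfies the projection formula. If $I'\cap I''=I$, then
\begin{equation}\label{e:fubini}
 \pi'_*\xi'\cdot\pi''_*\xi''=\pi_*(\xi'\cdot\xi''),
\end{equation}
where the product on the right is taken on $\mbar_{I'\cup I''}$. Indeed, the fiber product of two flat models over $\tM$ is irreducible and generically reduced, and it is birationally dominated by a log blowup of $\mbar_{I'\cup I''}$.

\subsection{Divisors on tropical curves}

For a continuous piecewise affine function $\beta$ on $\Gamma$ with integer slopes, $\dv\beta$ is the divisor whose coefficient at a point is the sum of the outgoing slopes. Let $b_1$ be the first Betti number of $\Gamma$. A \emph{break divisor} is a divisor
\[
 B=\sum_v g_v\,v+\sum_{e\notin T}b_e,
\]
where $T$ is a spanning tree and $b_e$ is a point of the closed edge $e$. The notion is unchanged by subdividing edges. We use the following theorem \cite{MZ}, \cite[Theorem 1.1]{ABKS}: \emph{every divisor of degree $g$ is linearly equivalent to a unique break divisor.} Thus a divisor $A$ of degree $g$ determines a break divisor $B_A$ and a function $\beta_A$, up to a constant, with
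\[
 A+\dv\beta_A=B_A .
\]

For $a\in\bZ^I$ put $A=\sum a_ix_i$. If $\sum a_i=mg$ with $m\ge1$, let $\Br_m(\Gamma,a)$ be the set of break divisors $B$ such that $A+\dv\beta=mB$ for some $\beta$.

\begin{lemma}\label{l:break}
Taking the slopes of $\beta$ modulo $m$ identifies $\Br_m(\Gamma,a)$ with a torsor under $H_1(\Gamma,\bZ/m)$ which depends only on $a$ and the combinatorial type. For each element of this torsor, $B$ and $\beta$ depend piecewise linearly on the edge lengths. They extend to the closed cone, compatibly with contraction of edges.
\end{lemma}

\begin{proof}
The tropical Jacobian is a real torus of dimension $b_1$, so $\Br_m(\Gamma,a)$ has $m^{b_1}$ elements. The slopes of $\beta$ modulo $m$ form a $\bZ/m$-valued $1$-chain with prescribed boundary, and there are $m^{b_1}$ such chains. If two solutions give the same chain, their functions differ by $m$ times a function with integer slopes. Their break divisors are then equivalent, hence equal.

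The slopes are bounded by $\sum|a_i|+mg$. For a fixed spanning tree and fixed slopes, the conditions on the edge lengths and on the positions of the $b_e$ define a closed rational cone. Break divisors remain break divisors when edges are contracted. By uniqueness, the cones belonging to a given chain form the graph of a PL map.
\end{proof}

Write $(\Gamma,b_1',\dots,b_k')$ for $\Gamma$ with new markings at the indicated points. For a PL function $F$ on the space with one, respectively $g$, new markings, define
\begin{align}
 (T_\psi F)(\Gamma)&=\sum_v\bigl(2g_v-2+\val(v)\bigr)\,F(\Gamma,v),\label{e:Tpsi}\\
 (T_{m,a}F)(\Gamma)&=m^{2g-b_1}\sum_{p_1+\dots+p_g\in\Br_m(\Gamma,a)}\ \sum_{\sigma\in S_g}F(\Gamma,p_{\sigma(1)},\dots,p_{\sigma(g)}).\label{e:Tm}
\end{align}
Both are PL functions on $\Sigma_I$. For \eqref{e:Tpsi}, the weights add when edges are contracted. For \eqref{e:Tm}, use Lemma~\ref{l:break} and the fact that a contraction is surjective on $H_1(-,\bZ/m)$. All weights in these sums are positive.

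\subsection{Log Gromov--Witten theory}

\subsubsection{Double ramification cycles}
We recall the construction of \cite{Ho,MW,HMPPS}. Let $a\in\bZ^I$ have sum zero. Take a smooth log blowup $Y$ of $\mbar_I$ in whose cone complex the curves with $A\sim0$ form a subcomplex. Let $Y^\circ\subset Y$ be the corresponding open substack. On $Y^\circ$, a twist of $\cO(\sum a_ix_i)$ has multidegree zero. It defines an Abel--Jacobi map to the semiabelian Jacobian. The preimage of the zero section is proper, and the refined pullback of the zero section represents
\[
 \logDR(a)\in\logCH^g(\mbar_I).
\]
Adding a marking of weight zero pulls this class back.

\subsubsection{Toric targets}
Let $W$ be a smooth projective toric $r$-fold with its full boundary. Contact orders form an integer matrix $c$ with $r$ rows, each of sum zero, and with columns indexed by $I$. The stack of stable log maps \cite{AC,C,GS} and its log modifications carry compatible virtual classes. Capping with $\prod ev_i^*\gamma_i$ and pushing forward to the log blowups of $\mbar_I$ gives the class $\Omega^W_{g,I,c}(\gamma)$ of \eqref{e:class}.

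The next lemma is the special case of the description in \cite{RU} that we need. Let $a^1,\dots,a^r$ be the rows of $c$. Suppose that each row has a chosen \emph{reference marking} $j_k$, with $a^k_{j_k}=0$. Let $Z\subset\Sigma_I$ be the polyhedral set on which there are functions $\alpha_k$ with $A^k+\dv\alpha_k=0$ for all $k$. Let $u\in I$, and let $\Phi$ be a PL function on $\bR^r$ which depends only on coordinates $k$ with $a^k_u=0$. An \emph{evaluation function} is a PL function on $\Sigma_I$ whose restriction to $Z$ has the form
\begin{equation}\label{e:eval}
 \Phi\bigl(\alpha_1(x_u)-\alpha_1(x_{j_1}),\dots,\alpha_r(x_u)-\alpha_r(x_{j_r})\bigr).
\end{equation}

\begin{lemma}\label{l:special}
If $F_1,\dots,F_p$ are evaluation functions, then
\begin{equation}\label{e:special}
 F_1\cdots F_p\prod_{k=1}^r\logDR(a^k)=\Omega^W_{g,I,c}(\gamma)
\end{equation}
for a toric blowup $W$ of $(\bP^1)^r$ and insertions which are products of divisors.
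\end{lemma}

\begin{proof}
Choose a smooth projective fan which refines that of $(\bP^1)^r$ and on which all the functions $\Phi$ are linear. At $j_k$, insert the pullback of the point $1$ in the $k$-th factor.

For a single row, the stable log maps to $\bP^1$ sending $x_{j_k}$ to $1$ are the rubber maps with a chosen normalization. Their class is $\logDR(a^k)$ \cite{MW,RU}. By the log product formula \cite{He,R} and birational invariance \cite{AW}, the locus in the moduli stack for $W$ cut out by our $r$ conditions has class $\prod_k\logDR(a^k)$.

On this locus the $k$-th coordinate of the tropical map is $\alpha_k-\alpha_k(x_{j_k})$. Stabilizing the curve does not change its values at markings of contact order zero in that coordinate. So the pullback under $ev_u$ of the toric divisor of $\Phi$ is the divisor class of the PL function \eqref{e:eval}. Insert these toric divisors and apply the projection formula.
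\end{proof}

\section{Piecewise linear functions in terms of virtual classes}

\subsection{Setup}\label{s:setup}
Fix $n$ and put $\Sigma=\Sigma_{[n]}$. Set
\[
 b=2g-2+n,\qquad P=2+b+g\,3^gb^{3g}.
\]
A curve in $\Sigma$ has at most $b$ vertices and at most $3g-3+n$ edges. We add markings to $[n]$ in a sequence of steps, and attach a class to each step.
\begin{enumerate}[(a)]
\item \emph{Vertex steps.} Add markings $u_0,u_1,\dots,u_{b(P+1)}$ one at a time. The class of such a step is the $\psi$ class of the new marking.
\item \emph{Trisection steps.} For every nonnegative vector $a$ of sum $3g$ supported on $u_1,\dots,u_{b(P+1)}$, perform $2(3g-3+n)(P+1)$ steps. Each adds $g$ markings and has class $\logDR(a,-3,\dots,-3)$.
\end{enumerate}
Let $I$ be the set of markings present at this stage, and put
\[
 \Lambda=\Bigl\{(a,j)\in\bZ^I\times I\ :\ \sum a_i=g,\ \ |a_i|\le g+2,\ \ a_{u_0}=a_j=0\Bigr\}.
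\]
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item \emph{Measuring steps.} For each $(a,j)\in\Lambda$, add $g$ markings. The class of this step is $\logDR(a,-1,\dots,-1)$.
\end{enumerate}
Let $I^+$ be the final set of markings. When $g=0$, steps (b) and (c) add no markings and have class $1$.

The vectors in (b) and (c), extended by zero, are the rows of our matrix of contact orders. The reference marking is $u_0$ for a row of type (b), and $j$ for the row $(a,j)$. Let $\Psi$ be the product of the classes in (a), pulled back to $\mbar_{I^+}$.

Given a PL function $\Phi$ on $\bR^\Lambda$, choose a PL function $F_\Phi$ on $\Sigma_{I^+}$ which equals
\[
 \Phi\Bigl(\bigl(\alpha_{a,j}(x_{u_0})-\alpha_{a,j}(x_j)\bigr)_{(a,j)\in\Lambda}\Bigr)
\]
wherever the divisors of all rows of type (c) are principal. By Lemma~\ref{l:special},
\begin{equation}\label{e:G}
 G(\Phi)=\pi_*\Bigl(\Psi\cdot F_\Phi\cdot\prod_{\text{rows}}\logDR\Bigr)\in\logCH^1(\mbar_{g,n})
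\end{equation}
is a toric GW class.

We now describe its tropical counterpart. An \emph{outcome} over $\Gamma\in\Sigma$ is a choice of one term in each of the successive sums \eqref{e:Tpsi} and \eqref{e:Tm} belonging to steps (a) and (b). It has a positive weight $w(s)$, the product of the weights of the chosen terms. It also defines a point $s\in\Sigma_I$, which is $\Gamma$ with more marked points. The markings $u_l$ lie at vertices of $\Gamma$.

\emph{The markings of an outcome occupy at most $P$ distinct points.} Indeed, there are at most $b^{3g}$ effective divisors of degree $3g$ supported on the vertices, and each contributes at most $3^g$ break divisors.

Define a PL map $\delta\colon\Sigma_I\to\bR^\Lambda$ and an operator $T$ by
\[
 \delta_{a,j}=\beta_A(x_{u_0})-\beta_A(x_j),\qquad
 (T\Phi)(\Gamma)=\sum_{s\text{ over }\Gamma}w(s)\,\Phi(\delta(s)).
\]
Let $\cD\subset\Sigma_I$ be the set of curves with two vertices and one edge, such that one vertex has weight zero and carries at most one marking from $[n]$. Its closure is a finite union of rays. Call $\Phi$ \emph{admissible} if it vanishes on $\delta(\cD)$ and on the coordinate axes of $\bR^\Lambda$.

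Let $S\subset\Gamma$ consist of the vertices and of the two trisection points of each edge which is not a bridge. An outcome is \emph{full} if every vertex carries at least $P+1$ of the markings $u_1,u_2,\dots$, and every other point of $S$ carries at least $P+1$ markings.

Full outcomes exist. First distribute the $u_l$ among the vertices. Let $e$ be an edge of length $\ell$ with endpoints $v,v'$, possibly equal, and suppose that $e$ is not a bridge. Let $z$ be the point at distance $\ell/3$ along $e$ from $v$. Then $3z\sim 2v+v'$. A spanning tree avoiding $e$ gives a break divisor $B=z+B'$ with $B'$ supported on vertices, and $3B\sim 2v+v'+3B'$. So a suitable trisection step can put a marking at $z$. There are enough steps to do this $P+1$ times for each $z$.

Finally, order the pairs
\[
 \|\Gamma\|=(\text{number of vertices},\ \text{number of edges})
\]
lexicographically. For a step which adds markings, a \emph{collision ray} is the ray of a curve with one edge, which cuts off a vertex of weight zero carrying exactly two markings, at least one of them new.

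\subsection{Realizing piecewise linear functions}

\begin{mlemma}
In {\rm(I)} and {\rm(II)}, let $F$ be a PL function vanishing on the collision rays, and let $\pi$ forget the new markings.
\begin{enumerate}[(I)]
\item For one new marking $u$, we have $\pi_*(\psi_u\cdot F)=T_\psi F$.
\item For $g$ new markings and $\sum a_i=mg$, we have
\[
 \pi_*\bigl(\logDR(a,-m,\dots,-m)\cdot F\bigr)=T_{m,a}F.
\]
\item Let $s$ be a full outcome over a curve $\Gamma\in\Sigma$ with at least one edge. Then $\delta(s)$ lies neither in $\delta(\cD)$ nor on a coordinate axis. If $s'$ is an outcome over $\Gamma'$ with $\|\Gamma'\|\le\|\Gamma\|$ and $\delta(s')=\delta(s)$, then $\Gamma'=\Gamma$ in $\Sigma$.
\item Every PL function on $\Sigma$ equals $T\Phi$ for an admissible $\Phi$.
\end{enumerate}
\end{mlemma}

\begin{thm}\label{t:PL}
If $\Phi$ is admissible, then $G(\Phi)=(g!)^{|\Lambda|}\,T\Phi$. Consequently the class of every PL function on $\Sigma$ is a toric GW class of the form \eqref{e:G}.
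\end{thm}

\begin{proof}
Undo the steps in reverse order, using the projection formula together with (I) and (II). In a measuring step the new markings go to the break divisor $B_A$, and then $\alpha_{a,j}=\beta_A$. So these steps turn $F_\Phi$ into $(g!)^{|\Lambda|}\Phi\circ\delta$. The other steps turn $\Phi\circ\delta$ into $T\Phi$.

We must check that at each step the current function vanishes on the collision rays. Start from a curve on such a ray. It is a tree, so every divisor of degree zero on it is principal, and all later steps put their markings at its two vertices.

For a vertex or trisection step, the value of the function is therefore a sum of multiples of values of $\Phi$ on $\delta(\cD)$. It is zero.

For the measuring step $\lambda\in\Lambda$, the value is a multiple of $\Phi(t)$ for some $t\in\bR^\Lambda$. The tail carries a new marking $y$ and one other marking. The coordinate $t_{a,j}$ can be nonzero only if that other marking is $u_0$ or $j$. In that case the slope of $\alpha_{a,j}$ on the edge is, up to sign, the contact order of $y$ in the row $(a,j)$. This vanishes unless $(a,j)=\lambda$. Thus $t$ lies on a coordinate axis and $\Phi(t)=0$.

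The second assertion follows from (IV).
\end{proof}

\subsection{Proof of Main Lemma}

\subsubsection*{(I)}
Take a smooth log blowup $\tM$ of the base, fine enough to compute the pushforward and to make $T_\psi F$ linear on cones. Since $F$ vanishes on the collision rays, its divisor lies over the boundary of $\tM$. Over the generic point of a boundary divisor $D_\rho$, our model is a blowup of the stable curve with tropicalization $\Gamma=\rho$. The component belonging to a vertex $v$ has coefficient $F(\Gamma,v)$, and $\psi_u$ has degree $2g_v-2+\val(v)$ on it. On the exceptional components $\psi_u$ has degree zero. So the coefficient of $D_\rho$ in the pushforward is $(T_\psi F)(\rho)$.

\subsubsection*{(II)}
We may assume $g>0$. Take a sufficiently fine $\tM$ as above, and let $J\to\tM$ be the semiabelian Jacobian, with zero section $e$. Choose a smooth log blowup $Y$ of the space with the new markings $y_1,\dots,y_g$ which maps to $\tM$ and carries both $F$ and $\logDR$. Let
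\[
 \mathrm{aj}\colon Y^\circ\to J,\qquad (C,x,y)\mapsto\cO\Bigl(m\sum y_k-\sum a_ix_i\Bigr)
\]
be the extended Abel--Jacobi map.

The map $\mathrm{aj}$ is proper. It suffices to check the valuative criterion for traits whose generic point lies in the interior. If the line bundle extends to a point of $J$, then its tropical divisor is principal. Hence the limit in the proper stack $Y$ lies in $Y^\circ$. Since refined pullback commutes with proper pushforward,
\[
 \pi_*(\logDR\cdot F)=e^*\,\mathrm{aj}_*\bigl(F\cap[Y^\circ]\bigr).
\]

Consider a boundary divisor of $Y$ which dominates $\tM$. Over the generic point of $\tM$, it maps to a locus in $C^g$ on which some markings coincide, and $\mathrm{aj}$ factors through $C^g$. If this locus has codimension one, the divisor belongs to a collision ray and has coefficient zero in $F$. Otherwise it pushes forward to zero. The fibers of $J$ are irreducible, so
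\[
 \mathrm{aj}_*\bigl(F\cap[Y^\circ]\bigr)=\sum_\rho c_\rho\,[J|_{D_\rho}].
\]
It remains to show that $c_\rho=(T_{m,a}F)(\rho)$.

Work on an \'etale chart at the generic point of $D_\rho$. We obtain a curve $C$ over a discretely valued field $K$, with tropicalization $\Gamma=\rho$. The special fiber $J_0$ defines a valuation of the function field of $J$. Extend it to an algebraic closure $L$, and let $\eta\in J(\cO_L)$ be the tautological point. Its reduction is a generic point of $J_0$. The pushforward of a divisor is computed by the norm of a local equation, so
\begin{equation}\label{e:norm}
 c_\rho=\sum_{y\in\mathrm{aj}^{-1}(\eta)}F\bigl(\trop(C,x,y)\bigr).
\end{equation}

Multiplication by $m$ on $J$ is \'etale and surjective. Hence $\eta$ has an $m$-th root $\eta'\in J(\cO_L)$, again with generic reduction. The points $y$ in \eqref{e:norm} are the solutions of
\[
 \cO\Bigl(\sum y_k\Bigr)\cong N\otimes\eta',
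\]
where $N$ runs over the $m^{2g}$ roots of order $m$ of $\cO(\sum a_ix_i)$. The bundle $N\otimes\eta'$ is a generic line bundle of degree $g$. It has a unique effective divisor, and that divisor is reduced. So each $N$ gives $g!$ solutions.

The kernel of tropicalization $\Jac(C)[m]\to\Jac(\Gamma)[m]$ is identified with $J_0[m]$, which has order $m^{2g-b_1}$. By counting, the map is surjective. Thus each $B\in\Br_m(\Gamma,a)$ represents the tropical class of exactly $m^{2g-b_1}$ roots $N$.

Fix such a root $N$, and write $B=p_1+\dots+p_g$. After a finite extension of $K$, there is a regular semistable model in which each $p_k$ corresponds to a component $C_{p_k}$ of the special fiber $C_0$, and on which $N$ extends with multidegree $B$.

We claim that general points $z_k\in C_{p_k}$ satisfy
\begin{equation}\label{e:nonspecial}
 H^0\Bigl(C_0,\omega_{C_0}\bigl(-\textstyle\sum z_k\bigr)\Bigr)=0.
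\end{equation}
Injectivity of evaluation at the $z_k$ is an open condition, so we may specialize the points. Write $B=\sum g_vv+\sum_{e\notin T}b_e$. Move the point belonging to $b_e$ to a node which lies on its component and in the chain corresponding to $e$. A section of $\omega_{C_0}$ vanishing at these nodes has zero residue along every edge outside $T$. By the residue theorem all its residues vanish, so it is a holomorphic form on each component. Vanishing at $g_v$ general points of each $C_v$ then forces it to be zero. This proves the claim.

By \eqref{e:nonspecial}, the map $z\mapsto\cO(\sum z_k)\otimes N^{-1}$ to $J$ is \'etale at the generic point of $\prod_kC_{p_k}$. By Hensel's lemma, $\eta'$ has a preimage which reduces to that generic point. Up to order, this preimage is our solution $y$. In particular the reductions of the $y_k$ are distinct smooth points, different from the $x_i$. Therefore $\trop(C,x,y)=(\Gamma,p_1,\dots,p_g)$, and \eqref{e:norm} becomes \eqref{e:Tm}.

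\subsubsection*{(III)}
We begin with three observations which hold on any tropical curve.

First, let $p\ne q$ and $A=(g+1)p-q$. Then
\begin{equation}\label{e:separate}
 \beta_A(p)>\beta_A(q).
\end{equation}
Indeed, $\dv\beta_A=B_A+q-(g+1)p$ is positive at $q$, so $q$ is not a maximum. At a boundary point of the set of maxima the divisor is negative, so that point is $p$.

Second, let $U$ be a finite set containing the vertices, so that its complement is a union of open intervals. For a function $\varphi$ on $U$, define the real divisor $\Delta_U\varphi$ by
\[
 (\Delta_U\varphi)(p)=\sum_{\text{intervals from $p$ to $q$}}\frac{\varphi(q)-\varphi(p)}{\text{length}} .
\]
Let $r_U$ be the linear map on divisors which fixes $U$ and sends the point at fraction $t$ of an interval from $p$ to $q$ to $(1-t)p+tq$. A computation on each interval gives $r_U(\dv\beta)=\Delta_U(\beta|_U)$. So if $A$ has degree $g$ and is supported on $U$, then
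\begin{equation}\label{e:laplace}
 A+\Delta_U(\beta_A|_U)=r_U(B_A).
\end{equation}

Third, let $\cP_U\subset\bR^U$ be the convex hull of the break divisors supported on $U$. Then $r_U(B)\in\cP_U$ for every break divisor $B$, because each $b_e$ can be moved independently to the two ends of its interval.

Now let $s$ be a full outcome over $\Gamma$. The set $S$ has at least two points. By \eqref{e:separate} there are $p,q\in S$ such that, for $A=(g+1)p-q$, the value of $\beta_A$ at one of them differs from its value at $x_{u_0}$. That point carries at least three markings other than $u_0$. Use one marking at $p$ and one at $q$ to represent $A$. Two markings remain to serve as $j$, and they give two nonzero coordinates of $\delta(s)$. So $\delta(s)$ is not on an axis.

Suppose that $\delta(s')=\delta(s)$, where $s'$ is either an outcome over a curve $\Gamma'$ with $\|\Gamma'\|\le\|\Gamma\|$, or an element of $\cD$. In the second case let $\Gamma'$ be the underlying weighted metric graph with the marked vertices $x_1,\dots,x_n$; it is unstable. We will construct an isomorphism $\Gamma\cong\Gamma'$ preserving weights and these markings. This proves both remaining assertions.

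\smallskip
\emph{Vertices.} The markings of $s'$ occupy at most $P$ points. So for each $p\in S$ we can choose two markings $i(p),j(p)$, different from $u_0$, which lie at $p$ in $s$ and at a common point $\iota(p)$ in $s'$. If $p$ is a vertex, we choose them among the $u_l$, so that $\iota(p)$ is a vertex.

Let $A$ be a divisor of degree $g$ on $S$ with coefficients of absolute value at most $g+2$. Represent it using the markings $i(p)$, and evaluate at the markings $j(p)$ and $1,\dots,n$. With primes denoting objects on $\Gamma'$, the equality $\delta(s)=\delta(s')$ gives
\begin{equation}\label{e:same}
 \beta'_{\iota A}(\iota p)=\beta_A(p)\quad(p\in S),\qquad
 \beta'_{\iota A}(x'_i)=\beta_A(x_i)\quad(i\in[n]),
\end{equation}
where both functions are normalized to vanish at the marking $u_0$. By \eqref{e:separate}, $\iota$ is injective.

If $s'\in\cD$, it follows that $|S|=2$. Then $\Gamma$ has two vertices and one edge, so $\|\Gamma'\|\le\|\Gamma\|$ in this case too. In both cases $\iota$ is therefore a bijection on vertices, and $\Gamma'$ has at most as many edges as $\Gamma$. The set $S'=\iota(S)$ contains all vertices of $\Gamma'$. We use $\iota$ to identify functions and divisors on $S$ with those on $S'$.

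\smallskip
\emph{Laplacians.} Let $\varphi$ be a function on $\Gamma$ with integer slopes, such that $D=\dv\varphi$ is supported on $S$ and has coefficients of absolute value at most $2$. We claim that
\begin{equation}\label{e:claim}
 \Delta_{S'}(\varphi|_S)=D .
\end{equation}
Choose an extreme point $A$ of the polytope $\cP_{S'}$. It is a break divisor of $\Gamma'$, so $\beta'_A$ is constant. By \eqref{e:same}, $\beta_A$ is constant on $S$. On $\Gamma$ we have $\beta_{A\pm D}=\beta_A\mp\varphi$. Using \eqref{e:same} again, $\beta'_{A\pm D}$ equals $\mp\varphi$ on $S'$, up to a constant. By \eqref{e:laplace} on $\Gamma'$, the two points
\[
 A\pm\bigl(D-\Delta_{S'}(\varphi|_S)\bigr)
\]
lie in $\cP_{S'}$. As $A$ is extreme, \eqref{e:claim} follows.

\smallskip
\emph{Edges.} Let $e$ be an edge of $\Gamma$ of length $\ell$ which is not a bridge, with consecutive points $v,z,\bar z,v'$ of $S$. Let $\varphi$ equal $\ell/3$ at $z$, vanish on the rest of $S$, and be affine in between. Then $D=v+\bar z-2z$.

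The point $\iota(z)$ is not a vertex, so exactly two intervals of $\Gamma'\setminus S'$ end there. By \eqref{e:claim}, one leads to $\iota(v)$, the other leads to $\iota(\bar z)$, and both have length $\ell/3$. The same argument applies to $\bar z$. So $\Gamma'$ has an edge of length $\ell$ from $\iota(v)$ to $\iota(v')$, whose interior meets $S'$ exactly in its trisection points $\iota(z),\iota(\bar z)$. Distinct edges $e$ give distinct edges of $\Gamma'$.

Next let $e$ be a bridge of length $\ell$ from $v$ to $v'$. Let $\varphi$ be $0$ on the side of $v$ and $\ell$ on the side of $v'$. Then $D=v-v'$. An interval of $\Gamma'\setminus S'$ joining the two level sets of $\varphi$ contributes positively to $\Delta_{S'}\varphi$ at its lower end and negatively at its upper end. No cancellation is possible. By \eqref{e:claim}, all such intervals join $\iota(v)$ to $\iota(v')$, and their reciprocal lengths add up to $1/\ell$. They are edges of $\Gamma'$, different from those attached to other edges of $\Gamma$.

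Since $\Gamma'$ has no more edges than $\Gamma$, each bridge gives exactly one edge, and $\Gamma'$ has no further edges. Thus $\iota$ extends to an isomorphism of metric graphs.

\smallskip
\emph{Weights and markings.} If $A$ is a break divisor of $\Gamma$ supported on $S$, then $\beta_A$ is constant. By \eqref{e:same} and \eqref{e:laplace}, $A\in\cP_{S'}$. So $\cP_S\subset\cP_{S'}$. On the other hand, $\cP_{S'}$ is the translate of $\cP_S$ by $\sum(g'_v-g_v)v$. A nonempty compact set is not contained in a nontrivial translate of itself, so the weights agree.

Finally, $x_i$ and $x'_i$ are vertices. By \eqref{e:same} and \eqref{e:separate}, $\iota(x_i)=x'_i$.

\subsubsection*{(IV)}
By Lemma~\ref{l:break} and the construction of full outcomes, there is a rational triangulation of $\Sigma$ with the following properties on the relative interior $\tau^\circ$ of each nonzero cone $\tau$:
\begin{itemize}
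\item the combinatorial type is constant;
\item the outcomes are given by linear sections $s_1,\dots,s_q$ with constant weights, and $s_1$ is full;
\item each map $z_k=\delta\circ s_k$ is linear, and it either equals $z_1$ or differs from $z_1$ at every point of $\tau^\circ$.
\end{itemize}
The sections extend to $\tau$, and their values on $\partial\tau$ are again outcomes. Order the cones by $\|\Gamma\|$ for $\Gamma\in\tau^\circ$, and then by dimension, breaking ties arbitrarily. Every proper face of a cone precedes it.

Let $f$ be a PL function on $\Sigma$. We construct $\Phi$ by induction on the cones, starting with $\Phi=0$ at the origin. Suppose that $\Phi$ is admissible and that $h=f-T\Phi$ vanishes on the union $\Sigma'$ of the cones preceding $\tau$. Let $Z\subset\bR^\Lambda$ be the union of
\begin{itemize}
\item the coordinate axes and $\delta(\cD)$,
\item the values of $\delta$ on all outcomes over $\Sigma'$,
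\item the cones $z_k(\tau)$ for which $z_k\ne z_1$.
\end{itemize}
This is a polyhedral set containing $z_k(\partial\tau)$ for every $k$.

By (III), $z_1$ is injective on $\tau^\circ$, and hence on $\tau$ by linearity. We claim that $z_1(\tau^\circ)$ is disjoint from $Z$. For the first two parts of $Z$, this is (III). For the third, suppose that $z_1(\Gamma)=z_k(\Gamma')$ with $\Gamma,\Gamma'\in\tau^\circ$. Then $\Gamma=\Gamma'$ by (III), so $z_k=z_1$ by the choice of triangulation.

Let $w>0$ be the sum of the weights of the sections with $z_k=z_1$. Since $h$ vanishes on $\partial\tau$, the formulas
\[
 \Phi_1=w^{-1}\,h\circ z_1^{-1}\ \text{ on }z_1(\tau),\qquad \Phi_1=0\ \text{ on }Z
\]
define a PL function on $z_1(\tau)\cup Z$. Extend it to $\bR^\Lambda$. It is admissible, and $T\Phi_1$ is zero on $\Sigma'$ and equal to $h$ on $\tau$. Replacing $\Phi$ by $\Phi+\Phi_1$ completes the inductive step. \qed

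\subsection{The log tautological ring}

Call a toric GW class \emph{special} if it is the forgetful pushforward of a class \eqref{e:special} multiplied by a monomial $\Psi$.

\begin{thm}\label{t:span}
The toric GW classes span $\logR_{g,n}$. The special classes already span it.
\end{thm}

\begin{proof}
As recalled in the introduction, toric GW classes lie in $\logR_{g,n}$ by \cite{RU,HS,MoR}. We prove the reverse inclusion.

Let $\cG_I\subset\logCH^*(\mbar_I)$ be the span of the special classes. These spaces are preserved by forgetful pushforward. They are also rings. Given two special classes, make their auxiliary markings disjoint, extend all rows by zero, and put the two lists of rows together. Evaluation functions pull back to evaluation functions, so the product is special by \eqref{e:fubini}.

By Theorem~\ref{t:PL}, $\cG_I$ contains all PL functions, and hence all piecewise polynomial classes. These include the boundary strata decorated by monomials in the classes $\psi_h+\psi_{h'}$ of their edges $(h,h')$ \cite{MPS}.

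Every tautological class is a linear combination of forgetful pushforwards of such strata. To see this, first write the $\kappa$ monomials at the vertices in terms of pushforwards of $\psi$ monomials at extra markings. To obtain a power of $\psi_h$ at a half-edge or leg $h$, insert at $h$ a trivalent rational vertex carrying one more marking. The class of the new edge is $\psi_h$, and forgetting the marking contracts the vertex.

Thus $\cG_I$ contains every product of a tautological class and a piecewise polynomial class. Pushing forward gives $\logR_{g,n}\subset\cG_{[n]}$.
\end{proof}

\section{Remarks on the general case}\label{s:remarks}

\subsection{}
The sum over sheets is already visible in genus one. On the tropical moduli space of two-pointed curves, let $F$ be $\min(\ell_1,\ell_2)$ on the cone of cycles with two edges, and zero on the other maximal cone. On a loop of length $\ell$, the elements of $\Br_m(\Gamma,(m))$ are the $m$ division points. Part (II) of the Main Lemma gives
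\[
 \pi_*\bigl(F\cdot\logDR(m,-m)\bigr)
 =\sum_{j=0}^{m-1}\min(j,m-j)\,\ell=\lfloor m^2/4\rfloor\,\ell .
\]
The sheet $j=0$ does not see the loop.

\subsection{}
Levine and Pandharipande \cite{LP} conjectured that the GW classes of smooth projective varieties are tautological in cohomology. Maulik and Ranganathan \cite{MaR} prove this for many targets by log degeneration. By Theorem~\ref{t:span}, the corresponding statement for a log smooth target is equivalent to saying that its classes are linear combinations of toric ones. Our argument gives no information on whether this holds. We also do not know whether the monomials $\Psi$ can be omitted from the theorem.

\section{Applications to the product formula}

Call the tuple $\bd=(W,I,c,\gamma,\Psi)$ a \emph{toric datum}, and write $\Omega(\bd)$ for the class \eqref{e:class}. Its degree $\deg\Omega(\bd)$ is a numerical log GW invariant.

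The product $\bd\times\bd'$ has target $W\times W'$. Its two factors share the markings in $[n]$. Their auxiliary markings are disjoint, and those of each factor have contact order zero and trivial insertion in the other. The log product formula reads
\[
 \Omega(\bd\times\bd')=\Omega(\bd)\cdot\Omega(\bd').
\]
For special data, which are all we use, this is \eqref{e:fubini} together with \eqref{e:special}.

Let $\logR^{\mathrm{num}}_{g,n}$ be the quotient of $\logR_{g,n}$ by the kernel of its intersection pairing.

\begin{corollary}\label{c:universal}
Let $\mathcal A$ be a $\bQ$-algebra with a linear functional $\int$. Suppose that each toric datum is assigned an element $[\bd]\in\mathcal A$ such that
\[
 [\bd\times\bd']=[\bd]\cdot[\bd'],\qquad \int[\bd]=\deg\Omega(\bd).
\]
Then a subalgebra of $\mathcal A$ surjects onto $\logR^{\mathrm{num}}_{g,n}$. If $3g-3+n\ge2$, then $\mathcal A$ is infinite dimensional. In particular, there is then no smooth log blowup of $\mbar_{g,n}$ in whose cohomology the product formula holds for all toric data.
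\end{corollary}

\begin{proof}
The elements $[\bd]$ with $\bd$ special span a subalgebra $\mathcal A_0$. Suppose that $\sum c_k[\bd_k]=0$. Multiplying by $[\bd']$ and applying $\int$ shows that $\sum c_k\Omega(\bd_k)$ pairs to zero with every special class. By Theorem~\ref{t:span}, it vanishes in $\logR^{\mathrm{num}}_{g,n}$. So $[\bd]\mapsto\Omega(\bd)$ defines a homomorphism $\mathcal A_0\to\logR^{\mathrm{num}}_{g,n}$. The same theorem shows that it is surjective.

Let $d=3g-3+n\ge2$. Then $\Sigma$ has a cone of dimension two, so there are smooth log blowups $\tM$ with projective coarse space and arbitrarily many exceptional divisors. These divisors are numerically independent. A large multiple of $\kappa_1$ plus a suitable PL function is an ample class $H\in\logR_{g,n}$ on $\tM$. By the Hodge index theorem, the form $\deg(H^{d-2}DD')$ is nondegenerate on the numerical span of $H$ and the exceptional divisors. Hence these divisors remain independent in $\logR^{\mathrm{num}}_{g,n}$, which is therefore infinite dimensional.

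For the last assertion, take $\mathcal A=H^*(\tM,\bQ)$.
\end{proof}

\end{document}
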